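# A short proof that dynamic equilibria in fluid queuing networks reach a steady state

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cominetti, Correa and Olver proved that a dynamic equilibrium in a fluid queuing network reaches a steady state in finite time whenever the inflow is at most the minimum cut capacity. We give a short proof from the definition of the model. At almost every time, the derivatives of the equilibrium satisfy one of finitely many *linear* systems. The theorem then follows from $\log r\le r-1$ and the fact that a feasible, bounded linear program attains its optimum. The proof needs no nonlinear thin-flow equations, no uniqueness theorem and no analysis of level sets.

## 1. The theorem

### Model

We use the model of [1]. Let $(V,E)$ be a finite directed graph with source $s$ and sink $t\ne s$, in which every node is reachable from $s$. Each arc has a capacity $\nu_e>0$ and a transit time $\tau_e\ge0$. Throughout, $v$ and $w$ denote the tail and head of the arc $e$.

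A *flow over time* gives each arc locally integrable inflow and outflow rates $f_e^+,f_e^-\ge0$, with integrals $F_e^\pm(\xi)=\int_0^\xi f_e^\pm$. The network starts empty. Flow enters at $s$ at a constant rate $u>0$ and is conserved at every node except $t$. The queue on $e$ is
$$z_e(\xi)=F_e^+(\xi)-F_e^-(\xi+\tau_e)\ge0 .$$
Queues operate at capacity: for almost every $\xi$ we have $f_e^-(\xi+\tau_e)\le\nu_e$, with equality if $z_e(\xi)>0$.

A particle entering $e$ at time $\xi$ leaves it at time $T_e(\xi)=\xi+\tau_e+z_e(\xi)/\nu_e$. This function is nondecreasing, since $z_e'\ge-\nu_e$. Let $\ell_v(\theta)$ be the earliest arrival time at $v$ when leaving $s$ at time $\theta\ge0$. It is the minimum, over $s$–$v$ paths, of the composition of the maps $T_e$ along the path. In particular $\ell_s(\theta)=\theta$.

Define the *waiting time* and the *slack* of $e$, both nonnegative functions of $\theta$, by
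$$q_e=z_e(\ell_v)/\nu_e,\qquad \sigma_e=T_e(\ell_v)-\ell_w=\ell_v+\tau_e+q_e-\ell_w .$$
The arc is *active* at $\theta$ if $\sigma_e(\theta)=0$. Every node is reachable from $s$ along active arcs. Indeed, as in Dijkstra's algorithm, among the arcs leaving a proper subset of $V$ that contains $s$, one with smallest $T_e(\ell_v)$ is active.

The flow over time is a *dynamic equilibrium* if, for every $e$ and almost every $\xi$ with $f_e^+(\xi)>0$, we have $\xi=\ell_v(\theta)$ for some $\theta$ at which $e$ is active.

A *static flow* means a nonnegative $s$–$t$ flow $y$ of value $u$. It is *feasible* if $y\le\nu$. By conservation, every static flow satisfies
$$\sum_e y_e(p_w-p_v)=u\,(p_t-p_s)\qquad\text{for all }p\in\mathbb R^V. \tag{1}$$

**Theorem** (Cominetti, Correa and Olver [1]). *Suppose that every $s$–$t$ cut has capacity at least $u$. Then in every dynamic equilibrium all queues $z_e$ are constant after a finite time.*

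*Moreover, $d_v=\ell_v(\theta)-\theta$ and $q_e(\theta)$ are constant for large $\theta$, and form an optimal solution of*
$$\max\Big\{u\,d_t-\sum_e\nu_eq_e\ :\ d_s=0,\ \ q\ge0,\ \ d_w\le d_v+\tau_e+q_e\ \text{ for all }e\Big\}. \tag{D}$$
*This is the dual of the problem* (P) *of minimizing $\tau\cdot y$ over feasible static flows.*

The data are arbitrary reals, and $u$ may equal the minimum cut capacity. We do not assume that the equilibrium is unique or that it has finitely many phases.

### Earlier proofs

The proof in [1] introduces the potential
$$\Phi=u\,(\ell_t-\ell_s)-\sum_e\nu_eq_e$$
and bounds it by weak duality. It then has two main steps.

1. To prove $\Phi'\ge0$, it adds a return arc, writes $\Phi'$ as an integral over the level sets of $\ell'$, and compares capacities across each level set.
2. To bound $\Phi'$ away from zero, it uses the nonlinear equations of *normalized thin flows with resetting* [2, 3], together with the theorem of Cominetti, Correa and Larré [3] that they determine $\ell'$ uniquely. For rational data, [1] also gives a finer level-set analysis with explicit bounds.

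Olver, Sering and Vargas Koch [4] extended this approach to inflows above the minimum cut capacity. Graf, Ritter and Vargas Koch [5] treat a model with tolls, for inflow strictly below that capacity. They prove asymptotic convergence, and show that finite-time convergence can fail with tolls.

### What is borrowed and what is new

The potential and its upper bound are from [1]. The logarithmic estimate in Step 2 below comes from the price-of-anarchy analyses of Bhaskar, Fleischer and Anshelevich [6] and of Correa, Cristi and Oosterwijk [7]. Logarithms also appear in the monotone potential of [5], which reduces to $\Phi$ when there are no tolls. We claim no novelty for using logarithms to prove monotonicity.

What is new is the route to *finite time*, and the short complete proof that results. We replace the thin-flow equations by a linear system, and apply the logarithmic estimate to all its solutions, not only to the actual derivative. Minimizing over these solutions then shows at once that a steady state is reached, that it is never left, and that it is optimal for (D). The second of these points is left implicit in [1].

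Inserting logarithms into the proof of [1] would still leave its second step, which needs either the uniqueness theorem or a quantitative cut estimate. Our proof of the theorem needs neither. Beyond basic real analysis, it uses only the max-flow min-cut theorem, weak duality, and attainment of the optimum in a linear program.

Section 2 derives the standard facts about the model, which [1] quotes from [2, 3]. Section 3 is the proof of the theorem. It replaces Lemma 1 and Theorems 1–3 of [1], together with the uniqueness theorem of [3]. Section 4 is not needed for the theorem. It recovers the explicit bounds of [1].

## 2. The derivatives solve a linear system

Fix a dynamic equilibrium and put $X_e=F_e^+(\ell_v)$. Compositions and finite minima of nondecreasing, locally absolutely continuous functions are again of this kind. Hence $\ell_v$, $X_e$, $q_e$ and $\sigma_e$ are locally absolutely continuous, and the first two are nondecreasing.

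Call $\theta>0$ *regular* if all these functions are differentiable at $\theta$. Almost every $\theta$ is regular.

**Lemma.** *At every time, each arc has exactly one of the three types below. At a regular time, $a=\ell'(\theta)$ and $x=X'(\theta)$ satisfy the following system* (S): *$x$ is a static flow, $a\ge0$, $a_s=1$, and*

| type of $e$ | definition | constraints |
|---|---|---|
| queued | $q_e>0=\sigma_e$ | $x_e=\nu_ea_w$ |
| free | $q_e=0=\sigma_e$ | $x_e\le\nu_ea_w$ and $a_v=a_w$ |
| inactive | $q_e=0<\sigma_e$ | $x_e=0$ |

*Also, $q_e'=a_w-a_v$ on queued arcs, and $q_e'=0$ on all other arcs.*

*Proof.* A queue shrinks at rate at most $\nu_e$, so $F_e^-$ has slope $\nu_e$ on $[\xi+\tau_e,T_e(\xi)]$. Therefore $F_e^-(T_e(\xi))=F_e^+(\xi)$. We claim the standard identity [2, 3]
$$X_e=F_e^-(T_e(\ell_v))=F_e^-(\ell_w). \tag{2}$$
Only $X_e\le F_e^-(\ell_w)$ needs proof. Given $\theta$, let $\eta$ be the last time in $[0,\theta]$ at which $e$ is active. By the equilibrium condition, no flow enters $e$ between $\ell_v(\eta)$ and $\ell_v(\theta)$. So
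$$X_e(\theta)=X_e(\eta)=F_e^-(\ell_w(\eta))\le F_e^-(\ell_w(\theta)).$$
If there is no such $\eta$, then $X_e(\theta)=0$ for the same reason. This proves (2).

Integrate flow conservation at each node $v\neq t$ up to time $\ell_v(\theta)$. By (2), $X(\theta)$ is an $s$–$t$ flow of value $u\theta$. Hence $x$ is a static flow.

The function $F_e^-$ is constant on the interval of length $\sigma_e$ ending at $T_e(\ell_v)$, by (2). It has slope $\nu_e$ on the interval of length $q_e$ ending at the same point. So $\sigma_e$ and $q_e$ cannot both be positive, which gives the three types.

Now differentiate $X_e=F_e^-(\ell_w)$. We always have $x_e\le\nu_ea_w$, since $F_e^-$ is $\nu_e$-Lipschitz. If $e$ is queued, $F_e^-$ has slope $\nu_e$ just to the left of $\ell_w$, so $x_e=\nu_ea_w$. If $e$ is inactive, $F_e^-$ is constant just to the right of $\ell_w$, so $x_e=0$.

Finally, a nonnegative function that is differentiable at an interior zero has derivative $0$ there. Applied to $\sigma_e$, this gives $q_e'=a_w-a_v$ on active arcs. Applied to $q_e$, it gives $q_e'=0$ on arcs that are not queued. Both hold on a free arc, so there $a_v=a_w$. ∎

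Call the list of arc types at a given time its *pattern*, and let $Q$ be the set of queued arcs. By the lemma, at regular times
$$\Phi'=L(a),\qquad\text{where}\quad L(a):=u\,(a_t-1)-\sum_{e\in Q}\nu_e(a_w-a_v).$$
For a fixed pattern, (S) defines a polyhedron of pairs $(a,x)$, and $L$ is an affine function on it.

## 3. Proof of the theorem

**Step 1: $\Phi$ is bounded above.** For every static flow $y$, identity (1) with $p=\ell(\theta)$ gives
$$\tau\cdot y-\Phi=\sum_e\big[\,y_e\sigma_e+(\nu_e-y_e)\,q_e\,\big]. \tag{3}$$
So $\Phi\le\tau\cdot y$ at all times if $y$ is feasible. A feasible $y$ exists by the max-flow min-cut theorem.

**Step 2: for any pattern that occurs, every solution $(a,x)$ of (S) has $L(a)\ge0$, with equality only if $a\equiv1$.**

The head of an arc with $x_e>0$ has $a_w>0$. Its tail has $a_v>0$ too, being either $s$ or the head of another such arc. Likewise $a_t>0$. We have
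$$\sum_{e\in Q}\nu_e(a_w-a_v)\ \le\sum_{e:\,x_e>0}x_e\Big(1-\frac{a_v}{a_w}\Big)\ \le\sum_{e:\,x_e>0}x_e\log\frac{a_w}{a_v}\ =\ u\log a_t\ \le\ u\,(a_t-1). \tag{4}$$
The first inequality holds term by term. A queued arc with $x_e>0$ contributes equally to both sides, a queued arc with $x_e=0$ has $a_w=0$, and other arcs contribute nothing. The other two inequalities are $\log r\le r-1$. The equality is (1) with $p_v=\log a_v$ wherever $a_v>0$. Hence $L(a)\ge0$.

If $L(a)=0$, the first two inequalities are tight, which forces $a_v=a_w$ on every queued arc. The same holds on free arcs by (S). Since active arcs reach every node from $s$, we get $a\equiv1$.

In particular, $\Phi$ is nondecreasing.

**Step 3: $\Phi$ attains its maximum.** For each of the finitely many patterns that occur at regular times, minimize $L$ subject to (S). This linear program is feasible and bounded below by $0$, so it attains its minimum. If all these minima were positive, $\Phi$ would grow at least linearly, contrary to Step 1.

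So there is a time $\theta^*$ whose pattern admits a solution with $L=0$. By Step 2, this solution has the form $(\mathbf 1,y)$. Now (S) says that $y$ is feasible, saturates the arcs queued at $\theta^*$, and vanishes on the arcs inactive at $\theta^*$. By (3),
$$\Phi(\theta^*)=\tau\cdot y\ \ge\ \Phi(\theta)\qquad\text{for all }\theta. \tag{5}$$

**Conclusion.** Being nondecreasing, $\Phi$ is constant on $[\theta^*,\infty)$. By Step 2, $\ell'\equiv1$ at every regular time after $\theta^*$, and then $q'\equiv0$ by the lemma. So $d_v=\ell_v(\theta)-\theta$ and $q_e$ are constant on $[\theta^*,\infty)$. Thus $z_e(\xi)=\nu_eq_e$ for all $\xi\ge\theta^*+d_v$.

The pair $(d,q)$ is feasible for (D) and has value $\Phi(\theta^*)=\tau\cdot y$. By weak duality, it is optimal for (D) and $y$ is optimal for (P). By (3), the flow $X'(\theta)$ at every regular time after $\theta^*$ is also optimal for (P). ∎

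## 4. Explicit bounds

Keeping track of the loss in (4) across a single cut gives the quantitative result of [1]. Let $\delta$ be the least positive difference between two subset sums of the list $u,(\nu_e)_{e\in E}$. Put
$$M=\sum_e\nu_e,\qquad \Delta=\sum_e\nu_e\big(\tau_e+q_e(0)\big),\qquad B=\frac{2M\Delta}{\delta^2}.$$
For an empty start, $q_e(0)=0$. We keep this term for the remark at the end.

**Proposition.** *Under the hypothesis of the theorem, $d$ and $q$ are constant for $\theta\ge B$, and $q_e(\theta)\le q_e(0)+B$ for all $e$ and $\theta$.*

*Proof.* Let $\theta_1$ be the first time at which $\Phi$ is maximal. As in Section 3, $d$ and $q$ are constant from $\theta_1$ on. Fix a regular time $\theta<\theta_1$, with derivatives $(a,x)$. Then $a\not\equiv1$, since otherwise (3) with $y=x$ would make $\Phi(\theta)$ maximal.

Add to $Q$ a new arc $ts$ with $\nu_{ts}=x_{ts}=u$. Then $x$ is a circulation, $x_e=\nu_ea_w$ on all of $Q$, and $\Phi'=\sum_{e\in Q}\nu_e(a_v-a_w)$. Adding $\sum_{e:\,x_e>0}x_e\log(a_w/a_v)=0$ gives
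$$\Phi'=\sum_{e\in Q}\nu_e\int_{a_w}^{a_v}\frac{r-a_w}{r}\,dr, \tag{6}$$
and every term is nonnegative.

Let $m=\max_va_v\ge1$ and $U=\{v:a_v=m\}\ne V$. Let $R$ be the set of arcs of $Q$ leaving $U$, and $O$ their total capacity. Let $I$ be the total capacity of the arcs of $Q$ entering $U$.

Some active arc joins $U$ to its complement and no free arc does, so $I+O>0$. Conservation across $U$ reads $mI=\sum_{e\in R}\nu_ea_w$. Hence $R\ne\emptyset$ and
$$m\,(O-I)=\sum_{e\in R}\nu_e(m-a_w)>0,$$
so $O-I\ge\delta$. Also $O\le M$. This is clear unless $ts\in R$. In that case the original arcs entering $U$ form an $s$–$t$ cut, so they have capacity at least $u$, and they are not counted in $O$.

Keep only the arcs of $R$ in (6) and apply the Cauchy–Schwarz inequality:
$$\Phi'\ \ge\ \frac1{2m}\sum_{e\in R}\nu_e(m-a_w)^2\ \ge\ \frac{m\,(O-I)^2}{2\,O}\ \ge\ \frac{m\,\delta^2}{2M}.$$

Since $\Phi\le\sum_e\nu_e\tau_e$ by Step 1, and $\Phi(0)\ge-\sum_e\nu_eq_e(0)$, the total increase of $\Phi$ is at most $\Delta$. Therefore $\int_0^{\theta_1}m(\theta)\,d\theta\le B$. Both claims follow, because $m\ge1$ and $q_e'\le m$. ∎

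Suppose that $u$ and all $\nu_e$ are multiples of $1/K$, and let $T=\sum_e(\tau_e+q_e(0))$. Then $\delta\ge1/K$ and $\Delta\le MT$, so
$$B\le 2K^2M^2T .$$
This is the convergence time of [1, Theorem 4]. For an empty start, the same quantity bounds all waiting times. The waiting-time bound stated in [1] is larger by the factor $uK\ge1$.

**Remark (initial queues).** Theorem 4 of [1] also allows initial queues, working with the thin-flow conditions, under which arcs with a queue are active. Those conditions give the lemma's constraints on $x$ directly, and the last paragraph of its proof gives the rest. Sections 3 and 4 do not otherwise use the empty start. So the theorem and the proposition hold in that setting with the same proofs.
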